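# Toric manifolds over an $n$-cube with an arbitrary set of vertices cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasui, Kuwata, Masuda and Park classified toric manifolds over an $n$-cube with one vertex cut by means of a determinant. We cut an arbitrary set of vertices, so that there is one determinant at each vertex. For $n\ge5$ we prove that every cohomology ring isomorphism is induced by a diffeomorphism, unless at least half of the $2^n$ determinants equal $2$. We also find all systems of determinants that contain a value other than $1$ and $2$. Some restriction is necessary: for every $n\ge4$, cohomological rigidity fails over the $n$-cube with all vertices cut.

## 1. Introduction

A *toric manifold* is a complete nonsingular toric variety. It is *over* a simple polytope $P$ if its orbit space under the compact torus is $P$ as a manifold with corners. The *cohomological rigidity problem* [MS] asks whether the integral cohomology ring determines the diffeomorphism type. Its *strong* form asks whether every graded ring isomorphism is induced by a diffeomorphism. Fu, Gong, Ivanov and Li [FGIL] recently found counterexamples in all complex dimensions $\ge4$, so the question now is over which polytopes rigidity holds.

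Toric manifolds over the cube $I^n$ are the Bott manifolds, and their strong rigidity is a theorem of Choi, Hwang and Jang [CHJ]. For the cube with one vertex cut, Hasui, Kuwata, Masuda and Park [HKMP, Theorem 1.1] introduced a determinant and showed that it determines the diffeomorphism type unless it equals $1$. Together with [CHJ], this gives rigidity for one cut. As far as we know, neither the strong form nor the case of several cuts has been treated in general dimension.

We identify the vertices of $I^n$ with the subsets of $[n]=\{1,\dots,n\}$, and also with the points of $\mathbb F_2^n$. Let $P_{\mathcal V}$ be the cube with the vertices in a set $\mathcal V$ cut, and let $X$ be a toric manifold over $P_{\mathcal V}$. Each $S\in\mathcal V$ gives a divisor $E_S\cong\mathbb CP^{n-1}$, whose normal bundle we write as $\mathcal O(-d_S)$. For $S\notin\mathcal V$ we put $d_S=1$. We call the $d_S$ the *determinants* of $X$; for one cut we recover the determinant of [HKMP]. Let $D(X)$ be the multiset of determinants different from $1$.

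**Theorem 1.1.** *Let $n\ge5$, and let $X$ and $X'$ be toric manifolds over $P_{\mathcal V}$ and $P_{\mathcal V'}$. If fewer than $2^{n-1}$ determinants of $X$ equal $2$, then every graded ring isomorphism $H^*(X')\to H^*(X)$ is induced by a diffeomorphism. The hypothesis holds whenever $\mathcal V$ contains no affine hyperplane of $\mathbb F_2^n$, in particular whenever fewer than half of the vertices are cut.*

**Theorem 1.2.** *Let $n\ge5$. The multiset $D(X)$ is invariant under cohomology ring isomorphisms. Either all its elements equal $2$, or it is one of the following, all of which occur:*

1. *$\{a\}$ or $\{a,2\}$, where $a\ne1,2$;*
2. *$\{a,1-a\}$, $\{a,1-a,2\}$ or $\{a,2-a\}$, where $a<0$;*
3. *$\{3,2,2\}$, or $\{3,2,2,2,0\}$ when $n=5$.*

*If $D(X)$ is in this list, does not contain $0$ and is not $\{-1,2\}$, then $D(X)$ and $|\mathcal V|$ determine the diffeomorphism type of $X$.*

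**Theorem 1.3.** *For every $n\ge4$ there are two projective toric manifolds over the $n$-cube with all vertices cut, with all determinants equal to $2$, which have isomorphic cohomology rings but are not homotopy equivalent.*

*Remark.* For $n\ge5$, the number of determinants equal to $2$ is $2^n$, $2^{n-1}$ or at most $2^{n-2}$. Rigidity fails in the first case and strong rigidity holds in the third. We do not settle the middle case, and we prove no rigidity statement for $n=3,4$. The obstruction used for Theorem 1.3 is that of [FGIL]. What is new is that it occurs over these polytopes.

Section 2 sets up the notation, and Section 3 classifies the fans. In Sections 4 and 5 we turn a ring isomorphism into an equivariant diffeomorphism of $(S^3)^n$. Section 6 deduces Theorems 1.1 and 1.2, and Section 7 proves Theorem 1.3. The Appendix identifies the smooth structure of $X$. Cohomology has integer coefficients unless indicated.

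## 2. Preliminaries

**Fans and determinants.** Let $v_i$ and $u_i$ be the primitive ray vectors of the facets $\{S\not\ni i\}$ and $\{S\ni i\}$. Put $v_i^S=u_i$ for $i\in S$ and $v_i^S=v_i$ otherwise. The ray vector $w_S$ of $E_S$ satisfies
$$W_S:=\sum_i v_i^S=d_Sw_S,$$
and $d_S=(-1)^{|S|}\det(v_1^S,\dots,v_n^S)$ for a suitable orientation. When studying fans we blow up the uncut vertices, so that every $w_S$ is a ray. A face of the cube of dimension $\ge2$ gives a fan of the same kind, with the same determinants. We call a face *positive* if all its determinants are positive.

**Lemma 2.1.**

1. *At most one vertex has $d_S\le0$.*
2. *If $d_S<0$, then $-w_S$ is a ray, and all rays other than $w_S$ and the $v_i^S$ lie in the interior of $\sigma=\operatorname{cone}(v_1^S,\dots,v_n^S)$.*
3. *The vertices with even determinant, if any, form an affine subspace of $\mathbb F_2^n$.*

*Proof.* The cones containing $w_S$ cover the closure of the complement of $\sigma$ if $d_S<0$, and a closed half-space if $d_S=0$. The other rays therefore lie in the interior of $\sigma$, or in an open half-space. This excludes a second relation $W_T=d_Tw_T$ with $d_T\le0$.

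If $d_S<0$, each interior lattice point of $\sigma$ is $k(-w_S)+\sum c_iv_i^S$ with $k\ge1$ and $c_i\ge0$. Write $-w_S$ as a nonnegative integral combination of the rays of one cone. An interior ray must occur, so that ray is $-w_S$.

Statement (3) holds because $W_S$ modulo $2$ is an affine function of $S$. ∎

**Coordinates at a vertex.** Any vertex may be taken as the base vertex $\emptyset$. Put $a=d_\emptyset$, $w=w_\emptyset$ and $z=-w$, and write $d_{ij}$ for $d_{\{i,j\}}$, and so on. The wall relation $w_i=z+\sum_{j\ne i}c_{ij}v_j$ gives
$$\sum_jv_j=-az,\qquad u_i=d_iz+\sum_{j\ne i}m_{ij}v_j,\qquad m_{ij}=d_ic_{ij}-1.\tag{2.1}$$
With $m_{ii}=0$, it follows that
$$d_S=\det\begin{pmatrix}a&-1\ \cdots\ -1\\ (d_i)_{i\in S}&(-m_{ij})_{i,j\in S}\end{pmatrix},\qquad d_{ij}=d_jm_{ij}+d_im_{ji}-am_{ij}m_{ji}.\tag{2.2}$$
We use two consequences repeatedly.

- *Sink rule.* Suppose that $l\notin S$, $d_l=1$ and $m_{li}=0$ for all $i\in S$. Then $d_{S\cup l}$ is given by the formula for $d_S$, with $a$ replaced by $1$ and $d_i$ by $m_{il}$.
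- *Congruence at $S$.* Reducing $W_S=d_Sw_S$ modulo $z$ shows that the integers
$$N_j=\sum_{i\in S}m_{ij}+\begin{cases}0&j\in S,\\1&j\notin S\end{cases}$$
are all congruent modulo $d_S$.

**Frames.** Put $\Lambda=H^2(X)/\langle E_S\rangle$, a group of rank $n$. Let $x_i,y_i\in\Lambda$ be the classes of the rays $v_i,u_i$. By (2.1) and the Danilov–Jurkiewicz theorem,
$$\Lambda=\Big\langle h,y_1,\dots,y_n\ \Big|\ \sum d_iy_i=ah\Big\rangle,\qquad x_j=h-\sum_im_{ij}y_i.\tag{2.3}$$
Let $\Lambda^S$ be generated by the $x_i$ with $i\in S$ and the $y_i$ with $i\notin S$. Then $\Lambda/\Lambda^S\cong\mathbb Z/d_S$, and each of the remaining $n$ classes maps to $1$. In particular $\Lambda$ is free if some $d_S=1$.

A *frame* in a lattice $\Lambda$ of rank $n$ is a collection of $n$ pairs $\{x_i,y_i\}$. Its *relation lattice* is $Q=\langle x_iy_i\rangle\subset\operatorname{Sym}^2\Lambda$. Its *determinants* are those of the generators of the $\Lambda^S$. For the frame of $X$ they are the $d_S$, by (2.2) and (2.3).

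Put $K=\operatorname{Hom}(\Lambda,S^1)$, and let $S(\gamma,\delta)\subset\mathbb C^2$ be the unit sphere on which $K$ acts with weights $\gamma,\delta$. Two frames are *equivalent* if their manifolds $Z=\prod_iS(x_i,y_i)$ are $K$-equivariantly diffeomorphic. Reordering and changing signs of elements give equivalent frames. Below, a negative power of a complex number means the corresponding positive power of its conjugate. Thus $(\zeta^p,\eta^q)$, normalized, defines a $K$-map $S(\gamma,\delta)\to S(p\gamma,q\delta)$.

The next lemma is a form of the twisting operation of [Is] and [CHJ]; see also [Ha].

**Lemma 2.2.** *Suppose that $x_j-y_j=\gamma+\delta$, and that there is a smooth $K$-map $(f,g)$ from the product of the other spheres to $S(\gamma,\delta)$. Then replacing $\{x_j,y_j\}$ by $\{x_j-\delta,y_j+\delta\}$ gives an equivalent frame.*

*Proof.* Use $(\zeta,\eta)\mapsto(\zeta\bar g-\eta f,\ \zeta\bar f+\eta g)$ on the $j$th sphere. ∎

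The case $\gamma=px_i$, $\delta=qy_i$ with $i\ne j$ is called a *move*. A move adds $\gamma\delta$ to $x_jy_j$, so it preserves $Q$. It fixes $x_j,y_j$ modulo $y_i$ and interchanges them modulo $x_i$. Hence it permutes the $\Lambda^S$ and the determinants by an affine permutation of $\mathbb F_2^n$.

**The smooth model.** Let $\zeta^S\in\mathbb C^n$ be the coordinates on $Z$ belonging to the facets through $S$, and let $T_S=\{\zeta^S=0\}$. The stabilizer of the torus $T_S$ is the annihilator of $\Lambda^S$, and it acts on $\zeta^S$ by scalars. Outside these tori $K$ acts freely. For $d_S\ne0$, the torus $T_S$ gives a point $p_S\in Z/K$ with a chart $\mathbb C^n/\mathbb Z_{|d_S|}$.

**Proposition 2.3.** *The manifold $X$ is equivariantly diffeomorphic to the quotient of*
$$\{(p,(t_S))\in Z\times\mathbb C^{\mathcal V}:\ |\zeta^S(p)|^2=\tfrac14+|t_S|^2\}$$
*by the torus $\operatorname{Hom}(H^2(X),S^1)$.*

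This is proved in the Appendix. For $d_S\ne0$, cutting $S$ thus means removing a ball about $p_S$ and collapsing the Hopf circles of its boundary. For $d_S=0$, it means replacing a neighborhood of $T_S/K\cong S^1$ by $\mathbb CP^{n-1}\times D^2$. The product structure on the boundary is then given by the circle subgroup $w_S$.

## 3. Classification of fans

Write $(ij)$ for the $2$-face through $\emptyset$ in the directions $i,j$. Its rays are, in cyclic order, $w,v_j,w_i,u_i,w_{ij},u_j,w_j,v_i$.

**Lemma 3.1.** *Suppose that $d_i,d_j,d_{ij}>0$ and that $z$ is a ray of $(ij)$, as is the case when $a<0$. After possibly interchanging $i$ and $j$, one of the following holds.*

- **(I)** *$d_j=1$, $m_{ji}=0$, $d_{ij}=m_{ij}$, and $(d_i,m_{ij})$ is $(1,1)$, $(1,2)$, $(2,1)$, $(2,3)$ or $(3,2)$.*
- **(II)** *$m_{ij}=m_{ji}=1$, $d_i,d_j\le2$, and $d_{ij}=d_i+d_j-a$.*
- **(III)** *$m_{ij}=-1$. With $k=a+d_i$ and $\mu=m_{ji}$, the data $(k;\mu;\{d_j,d_{ij}\})$ are one of*
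$$\begin{gathered}(1;2;1,1),\ (1;3;1,2),\ (1;5;2,3),\ (2;1;1,1),\ (2;2;1,3),\\ (2;3;2,4),\ (3;1;1,2),\ (3;2;3,3),\ (4;1;2,2).\end{gathered}$$

*Proof.* The three cases are $z=u_j$, $z=w_{ij}$ and $z=w_i$. In the first, $W_{ij}=(d_i+1)z+m_{ij}v_j$, so $m_{ij}\mid d_i+1$, while $d_i\mid m_{ij}+1$ by (2.1). In the second, nonsingularity and the cyclic order give $m_{ij}=m_{ji}=1$. In the third, $\mu>0$ and $d_j+d_{ij}=k\mu$. Both $d_j$ and $d_{ij}$ divide $\mu+1$, by (2.1) and the congruence at $\{i,j\}$. The lists solve these conditions. ∎

In case (I) we write $i\to j$. A cyclic triple $i\to j\to l\to i$ has
$$d_{ijl}=m_{ij}m_{jl}m_{li}\,(m_{ij}^{-1}+m_{jl}^{-1}+m_{li}^{-1}-a),\tag{3.1}$$
which is $\le0$ if $a\ge3$, and $\ge3$ if $a\le0$. A transitive triple has $d_{ijl}>0$ by the sink rule.

**Lemma 3.2.** *The determinants of a positive $2$-face $(ij)$ are all $\le2$, or form a multiset $\{A,1,1,1\}$, $\{A,2,1,1\}$ or $\{A,3,2,1\}$. If $a\ge3$ is the largest of them, then $(ij)$ is of kind (I) or is* exceptional: *after possibly interchanging $i$ and $j$,*
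$$a=3,\quad d_i=2,\quad m_{ij}=1,\quad m_{ji}=d_j-d_{ij},\quad \{d_j,d_{ij}\}=\{1,2\}\text{ or }\{1,3\}.$$

*Proof.* The fan has two opposite rays [Fu, §2.5]. If one of them is some $w_S$, the first claim follows from Lemma 3.1 at $S$. That lemma also shows that $\{A,3,2,1\}$ with $A\ge4$ is of kind (I) at the vertex $A$. Otherwise $u_i=-v_i$, say. Then $v_j+v_i$ and $v_j-v_i$ are both divisible by $a=d_i$, so $a\le2$. Likewise $d_j=d_{ij}\le2$.

For the second claim, rewrite (2.2) as
$$(am_{ij}-d_i)(am_{ji}-d_j)=d_id_j-ad_{ij}.$$
For the multisets $\{a,1,1,1\}$ and $\{a,2,1,1\}$, comparing signs and sizes gives $m_{ij}m_{ji}=0$, which is kind (I). There remains $a=3$, with $(d_i,d_j,d_{ij})$ equal to $(2,2,1)$, $(2,1,2)$, $(2,3,1)$, $(2,1,3)$ or $(3,1,2)$. In the first four cases $m_{ij}$ is odd, and $3m_{ij}-2$ divides $1,4,3,7$ respectively. So $m_{ij}=1$ or $(m_{ij},m_{ji})=(3,0)$. In the last case $m_{ji}=0$. ∎

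The *standard data* are $d_i=1$ for all $i$, and $m_{ij}=1$, $m_{ji}=0$ for $i<j$. We define types by their deviations from these data. The last column is computed from (2.2) and the sink rule.

| Type | Deviations | $D(X)$ |
|---|---|---|
| 1 | none | $\{a\}$ |
| 2 | $d_1=2$ | $\{a,2\}$ |
| 2′ | $m_{1n}=2$ | $\{a,2\}$ |
| 3 | $a=3,\ d_1=d_2=2,\ m_{21}=1$ | $\{3,2,2\}$ |
| 3′ | $a=3,\ d_1=2,\ m_{21}=-1$ | $\{3,2,2\}$ |
| 4 | $a<0,\ d_1=1-a,\ m_{1j}=-1,\ m_{j1}=2\ (j\ge2)$ | $\{a,1-a\}$ |
| 5 | as Type 4, but $m_{21}=3,\ d_2=2$ | $\{a,1-a,2\}$ |
| 5′ | as Type 4, but $m_{21}=3$ | $\{a,1-a,2\}$ |
| 6 | $a<0,\ d_1=2-a,\ m_{1j}=-1,\ m_{j1}=1\ (j\ge2)$ | $\{a,2-a\}$ |
| 6′ | $a\ge3,\ m_{n,n-1}=1$ | $\{a,2-a\}$ |
| 7, 7′ | $n=5$; as Types 3, 3′, but $m_{35}=0,\ m_{53}=1$ | $\{3,2,2,2,0\}$ |

Throughout the table $a\ne1,2$.

**Lemma 3.3.** *Let $n\ge3$ and $a\ne1,2$. If every $(ij)$ is of kind (I) and there is no cyclic triple, then the data are of Type 1, 2 or 2′ after reordering.*

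*Proof.* Order the directions so that $i\to j$ for $i<j$. For $2\le i<j$, the congruence at $\{i,j\}$ has $N_i=0$ and $N_1=1$, so $m_{ij}=1$. For $1<j<n$ we have $d_{1j}=d_{1jn}=m_{1j}$. The congruences at these two vertices show that $m_{1j}$ divides $m_{1n}+2$ and $m_{1n}+1$, so $m_{1j}=1$. The congruence at $\{1,n\}$ gives $m_{1n}\mid2$. Finally, $d_1$ divides both $2$ and $m_{1n}+1$. ∎

**Lemma 3.4.** *Let $n\ge4$, $a\ge3$, and $0<d_S\le a$ for $|S|\le3$. Then the data are of Type 1, 2, 2′, 3 or 3′ after reordering.*

*Proof.* By (3.1) and Lemma 3.3, we may assume that $(12)$ is exceptional, with $a=3$, $d_1=2$ and $m_{12}=1$. For $l\ge3$, Lemma 3.2 gives $m_{1l}=1$ or $(m_{1l},m_{l1},d_l)=(3,0,1)$.

In the latter case, the congruence at $\{1,l\}$ gives $m_{l2}\equiv1\pmod3$. Then $(d_2,m_{l2},m_{2l})$ is $(1,1,0)$ or $(2,-2,1)$. By (2.2), $d_{12l}$ is $3-5m_{21}\ge8$ or $9$, which is too large.

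So $m_{1l}=1$ and $m_{l1}=d_l-d_{1l}$ for all $l\ge2$, and (2.2) becomes
$$d_{1jl}=d_{1l}m_{jl}+d_{1j}m_{lj}-2m_{jl}m_{lj}.\tag{3.2}$$
Write $\{d_j,d_{1j}\}=\{1,e_j\}$. By (2.1) and the congruence at $\{1,j\}$, we have $e_j\mid m_{jl}+1$ for $l\ne1,j$.

Suppose that $e_j,e_l>1$ with $j\ne l$. Then $(jl)$ is exceptional, say with $d_j=2$ and $m_{jl}=1$, and
$$d_{1jl}=d_{1l}+d_{jl}-d_l.\tag{3.3}$$
If $d_l\ge2$, this is $\le0$. If $d_l=1$, it exceeds $d_{1l}$ and yet divides $N_l-N_1=d_{1l}$. Both are impossible, so $e_l=1$ for $l\ge3$.

Since $m_{2l}\ne0$, either $2\to l$, or $(2l)$ is exceptional with $d_2=2$. In both cases (3.2) gives $d_{12l}=d_{2l}$. Lemma 3.2, applied to the face with vertices $l,1l,12l,2l$, gives $d_{2l}\le2$. Lemma 2.1(3) excludes $d_{2l}=2$. Hence $m_{2l}=1$, $m_{l2}=0$ and $e_2=2$. Lemma 3.3 for the facet $\{S\not\ni2\}$ finishes the proof. ∎

In particular, the lemma describes every positive face of dimension $\ge4$ that has a determinant $\ge3$.

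**Proposition 3.5.** *Let $n\ge5$, and suppose that some $d_S\notin\{1,2\}$. Then the data are of one of the listed types, for a suitable base vertex and order of directions. When $a=0$, we allow $w$ to be changed by an integral combination of the $v_j$, which does not affect the frame.*

*Proof.* By Lemma 3.4 we may assume that a vertex $O$ has $d_O\le0$. All facets avoiding $O$ are positive.

**Case 1: some vertex not adjacent to $O$ has determinant $\ge3$.** Take it as the base. Lemma 3.4 describes the facet $\{S\not\ni i\}$ for every $i\in O$. If $|O|\ge4$, the lemma applies to the whole cube and gives $d_O>0$. So $|O|$ is $3$ or $2$.

*Subcase 1-1: $|O|=3$.* Suppose that $O$ contains an exceptional pair. In the facets, $d_i=2$ implies $m_{ij}=1$ for all $j\ne i$. So (3.2) and (3.3) show that $d_O>0$, unless $d_i=2$ for all $i\in O$ and $d_O=0$. But then the congruence at $O$ reads $2=4$.

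Hence $O$ is a cyclic triple. Each of its elements has a predecessor in one of the facets and a successor in another. By the description of the facets, each $l\notin O$ is therefore a source or a sink relative to all of $O$, and all nonzero $m$'s involving $O$ equal $1$. Thus
$$d_O=3-a,\qquad W_O=(3-a)z+3\sum_{l\text{ sink}}v_l.$$
There are no sinks, because $W_O=0$ if $a=3$, and $-w_O$ is a ray if $a>3$.

If $m_{l'l}=0$ for two sources $l,l'$, then $d_{l'}=1$ and $d_{O\cup l'}=2$. This is impossible, since $N_l=1$ and $N_{l'}=0$ at that vertex. So there are just two sources, and they form an exceptional pair. This is Type 7 or 7′.

*Subcase 1-2: $O=\{i,j\}$.* Put $b=d_O$, and note that $d_i,d_j\le2$. We claim that
$$m_{ij}=m_{ji}=1,\qquad m_{il}+m_{jl}\le0\quad(l\notin O).\tag{3.4}$$
For $b=0$ this follows from $W_O=0$. For $b<0$, apply Lemma 3.1 at $O$. In kind (II) we get $m_{ij}=m_{ji}=1$ and
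$$|b|w=u_i+u_j+\sum_{l\notin O}(1-m_{il}-m_{jl})v_l,$$
so Lemma 2.1(2) gives (3.4).

In kinds (I) and (III), only the entries $(2,3)$ and $(1;5;2,3)$ are possible. Both give $a=3$ and, after possibly interchanging $i$ and $j$, the relation $v_j=2v_i+3u_i$ in the face. Then $d_i=2$ and $m_{ij}=1$, so $u_i=-z-v_i$ in the whole fan. Hence $|b|v_i=d_ju_i+u_j-\sum_{l\notin O}m_{jl}v_l$. Lemma 2.1(2) makes all these $m_{jl}$ negative, but a facet has at most one negative entry. This proves (3.4).

There are at least three directions outside $O$, so one of them has $m_{il}=m_{jl}=0$. In the facets, a row of $m$ with an off-diagonal zero has no negative entry. So $m_{il}=m_{jl}=0$ for all $l\notin O$, and $d_{ijl}=m_{li}+m_{lj}-d_l$. This excludes $d_l=2$.

If $m_{li}=2$, the congruence at $\{l,i\}$ gives $m_{lj}=2$. Then $d_{ijl}=3$, and the congruence there reads $0\equiv2$, which is false. So we have Type 6′.

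**Case 2: every vertex with determinant $\ge3$ is adjacent to $O$.** Take $O$ as the base. Then $a\le0$ and $d_S\in\{1,2\}$ for $|S|\ge2$. By (3.1) there is no cyclic triple, so Lemma 3.3 applies whenever all faces $(ij)$ are of kind (I).

If $a<0$, kind (II) does not occur, and $z$ is a ray. Every $u_i$ lies in $z+\operatorname{cone}(v_1,\dots,v_n)$, so $z=w_S$ with $|S|\ge2$ would give $d_S\ge3$. This leaves three subcases.

*Subcase 2-1: $a<0$ and $z=u_n$.* Suppose that $(ij)$ is of kind (III), with $m_{ij}=-1$. Then $d_i\ge2$, so $(d_i,m_{in})$ is $(2,1)$ or $(3,2)$. The sink rule gives
$$d_{ijn}=\mu(m_{in}+1)-m_{jn}.$$
In the first case $k=1$, which forces $\mu=m_{jn}=2$. This violates the congruence at $\{j,n\}$. Hence every face of kind (III) has $d_i=3$, $\mu=1$, $d_j=1$ and $d_{jn}+d_{ijn}=3$.

The congruence at $\{i,n\}$ makes $m_{il}$ odd for all $l\ne i,n$, so every such $l$ behaves like $j$. For two such directions $j,l$, use the congruence at whichever of $\{j,n\}$ and $\{i,j,n\}$ has determinant $2$. It shows that $m_{jl}$ is odd, and by symmetry so is $m_{lj}$. This is impossible, since $(jl)$ is of kind (I). Thus all faces are of kind (I).

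*Subcase 2-2: $a<0$ and $z=w_1$.* All faces $(1j)$ are of kind (III) with the same $k$, and
$$u_j=d_{1j}w+m_{j1}u_1+\sum_{l\ne1}m_{jl}v_l.$$
So the facet $\{S\ni1\}$ has the data $d_1,d_{1j},m_{jl}$ at the vertex $\{1\}$.

Suppose that $(jl)$ is of kind (III), where $j,l\ge2$ and $m_{jl}=-1$. Then $d_{1jl}=m_{lj}(d_1+d_{1j})-d_{1l}\le2$. This forces $m_{lj}=1$, and hence $d_j=d_l+d_{jl}-a\ge3$. The list in (III) for $(1j)$ now gives
$$a=-1,\quad d_j=3,\quad d_l=1,\quad d_{1l}=d_{1jl}=2,\quad k+d_{1j}=3.$$
The list for $(1l)$ excludes $k=2$, so $d_{1j}=2$. By Lemma 3.4, all other determinants of the facet $\{S\ni j\}$ are $1$. For a fourth direction $p$, the face $(jp)$ is not of kind (I), since $d_j=3$ and $d_{jp}=1$. It is not of kind (III), since that would give $d_{1jp}=2$. This is a contradiction.

So Lemma 3.3 applies to the directions $2,\dots,n$. The congruence at $\{1,j\}$ gives $d_{1j}\mid m_{jl}+1$ for $l\ne1,j$. Hence $d_{1j}=1$ and $km_{j1}=2$ for $j\ge3$. If $m_{2n}=2$, then $d_2=d_{12}=1$ and $m_{21}=m_{n1}$, which violates the congruence at $\{2,n\}$. The list in (III) leaves Types 4, 5, 5′ and 6.

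*Subcase 2-3: $a=0$.* Suppose first that some $d_i\ge3$, and move the base to $\{i\}$. Then $m_{ij}=-1$ for all $j\ne i$ by (2.1). Let $r$ be the last direction of the positive facet $\{S\not\ni i\}$. The congruence at $\{i,r\}$ gives $d_{ir}=1$. But (2.2) gives $d_{ir}\equiv-1$ modulo the determinant of the new base, which is impossible.

So, with base $O$, all other determinants are $1$ or $2$. At most one $d_i$ equals $2$, since two would give $4\mid d_{ij}$. For any direction $n$ with $d_n=1$, we may change $w$ so that $z=u_n$. Then
$$d_{ij}=d_jm_{ij}+d_im_{ji},\qquad d_{ijn}=m_{ij}d_{jn}+m_{ji}d_{in}-m_{ij}m_{ji}.$$

Suppose that $d_p=d_n=1$ and $d_{pn}=2$. By Lemma 2.1(3), $d_{ipn}=d_i$ for $i\ne p,n$. If $d_i=2$, then $d_{ip}=1$ and $d_{ipn}=2(m_{pi}-1)^2$. This is impossible, since $m_{pi}$ is odd by the congruence at $\{p,n\}$. So $d_i=1$, and $(m_{ip}-1)(m_{pi}-2)=1$ gives $(m_{ip},m_{pi})=(0,1)$ and $d_{ip}=d_{in}=1$. For two such directions, $d_{ij}=2$ would give $m_{ij}=m_{ji}=1$ and $d_{pijn}=0$. So $d_{ij}=1$, and $d_{ijn}\le2$ gives $m_{ij}m_{ji}=0$. All faces are of kind (I).

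If there is no such pair $p,n$, then all $d_{ij}=1$. As before, the directions with $d_i=1$ are linearly ordered by $\to$. If $d_1=2$, then $d_{1jn}=1+2m_{j1}(m_{j1}-1)$, so $m_{j1}\in\{0,1\}$. If the value $1$ occurs, let $l$ be the last direction with $m_{l1}=1$, and replace $z$ by $u_l$. The new value of $m_{j1}$ is $m_{j1}+m_{lj}-1\le0$, hence $0$. Again all faces are of kind (I). ∎

## 4. General properties of cohomology rings

Let $\deg_S\colon H^2(X)\to\mathbb Z$ be the degree on a line in $E_S$. The following lemma extends the annihilator argument of [HKMP, Section 4].

**Lemma 4.1.** *Let $n\ge4$. Every graded ring isomorphism $\varphi\colon H^*(X')\to H^*(X)$ satisfies $\varphi(E'_{S'})=\pm E_S$ for a bijection $S\leftrightarrow S'$ between $\mathcal V$ and $\mathcal V'$. Moreover, $\deg_S\circ\varphi=\pm\deg_{S'}$.*

*Proof.* Suppose that multiplication by $\xi\in H^2(X)$ has rank one on $H^2(X)$. Modulo the $E_S$, the group $H^4(X)$ is $\operatorname{Sym}^2\Lambda/Q$.

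Suppose that the image $\bar\xi\in\Lambda_{\mathbb Q}$ is nonzero and has an annihilator of dimension $k$. The common complex zero set of $Q$ then contains that of $\bar\xi$ and at most $n-k$ quadrics, so it has dimension $\ge k-1$. But this set has dimension $\le1$, because each $\Lambda/\Lambda^S$ is cyclic. So $k\le2$, and multiplication by $\xi$ has rank $\ge n-2\ge2$, a contradiction.

Hence $\xi=\sum c_SE_S$, and $\xi\eta=\sum c_S\deg_S(\eta)H_S$, where $H_S\ne0$ is the class of a hyperplane in $E_S$. The $H_S$ are linearly independent, and so are the $\deg_S$. Indeed, the $E_S$ are disjoint and at most one has trivial normal bundle. So exactly one $c_S$ is nonzero. The lemma follows, since $E_S$ is primitive and its annihilator is $\ker\deg_S$. ∎

Thus $\varphi$ identifies $\Lambda'$ with $\Lambda$, $Q'$ with $Q$, and $\Lambda'^{S'}$ with $\Lambda^S$, which is the image of $\ker\deg_S$. In particular $|d'_{S'}|=|d_S|$.

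## 5. Isomorphisms of cohomology rings in each type

**Proposition 5.1.** *Under the hypotheses of Theorem 1.1, identify $\Lambda'$ with $\Lambda$ by any ring isomorphism. Then the frames of $X$ and $X'$ are equivalent.*

We call a nonzero element of $Q_{\mathbb Q}$ *split* if it is a product of two rational linear forms.

### 5.1. Types 1–7

**Lemma 5.2.** *Let $n\ge5$, and let $X$ be of one of the listed types. Every frame with the same relation lattice is obtained from the frame of $X$ by moves, sign changes and reordering.*

*Proof.* By (2.3), each primed type differs from the unprimed type with the same $D(X)$ by one move. For Types 2′, 3′, 5′, 6′, 7′, the pair that changes and the pair used are $(j,i)=(n,1)$, $(1,2)$, $(1,2)$, $(n-1,n)$, $(1,2)$ respectively, and $\delta=\pm y_i$. So we treat the unprimed types.

*Types 1–6.* Put $r=n-1\ge4$, and define a basis $h_0,\dots,h_r$ of $\Lambda_{\mathbb Q}$ as follows.

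- In Types 1 and 2, $h_j=x_{j+1}$.
- In Type 3, $h_0=-y_1$ and $h_j=x_3-\sum_{i=3}^{j+1}y_i$ for $j\ge1$.
- In Types 4–6, $h_j=x_2-\sum_{i=2}^{j+1}y_i$.

By (2.3), the frame consists, up to signs, of the pairs $\{h_{j-1},h_{j-1}-h_j\}$ for $1\le j\le r$ and the pair $\{(h_r+\ell)/k,(h_r+\ell')/k\}$. Call their products $q_j$ and $q_0$. Here $k=2$ in Type 6 and $k=1$ otherwise. With $g=h_0-h_1$, the forms $\ell,\ell'$ are:

| Type | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\ell$ | $0$ | $0$ | $-g$ | $-ah_0$ | $-ah_0$ | $(1-a)h_0$ |
| $\ell'$ | $(a-1)h_0$ | $(a-1)h_0-g$ | $h_0-2g$ | $(a-1)h_0$ | $(a-1)h_0-g$ | $(a-1)h_0$ |

Suppose that $\sum_{1\le i\le j}t_iq_i$ is split, with $t_j\ne0$. Then $h_{j-1}$ is a factor, which forces $t_i=0$ for $i<j$.

Next suppose that $k^2q_0+\sum_{j\ge1}t_jq_j$ is split. Put $\sigma=\ell+\ell'$, $\tau=\ell-\ell'$ and $t=t_r$. The discriminant in $h_r$ is the square of some $\mu=\sum_{j<r}\mu_jh_j$:
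$$\mu^2=\tau^2-2t\sigma h_{r-1}+(t^2-4t)h_{r-1}^2-4\sum_{1\le j<r}t_jq_j.$$
Comparing coefficients gives $\mu_1\mu_2=2t_2$ and, for $2\le j\le r-2$,
$$\mu_j^2=-4t_{j+1}=-2\mu_j\mu_{j+1},\qquad\mu_0\mu_j=0.$$
If one of these $\mu_j$ is nonzero, then $\mu_{r-1}\ne0$, $t\ne0$ and $\mu_0=0$. So $\sigma$ is a multiple of $h_1$. This happens only in Type 6, where $\sigma=0$. There we get $\mu_1=t_2=0$ and $\tau^2=4t_1q_1$, which is false.

Hence $\mu=\mu'+ch_{r-1}$, where
$$\mu'^2=\tau^2-4t_1h_0g,\qquad c\mu'=-t\sigma,\qquad c^2=t^2-4t.$$
Writing $\tau=ph_0+p'g$, we have $\mu'=\pm ph_0\pm p'g$. There are three possibilities.

- If $t=0$, the element is proportional to $q_0$ or, in Types 2, 3, 5, to $q^*=q_0+pp'q_1$.
- If $t\ne0$ and $\sigma=0$, then $t=4$. We get $q^*=q_0+q_r$ in Type 6.
- If $t\ne0$ and $\sigma\ne0$, then $\sigma=\kappa\mu'$ with $\kappa^2=(t-4)/t\ne1$. By the table this happens only in Type 4, where $q^*=a(a-1)q_0+(2a-1)^2q_r$.

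So a basis of $Q$ consisting of split elements is, up to signs, either $\{q_j\}$ or the result of replacing one $q_j$ by $q^*$. In the latter case $q_j$ has coefficient $\pm1$ in $q^*$, which excludes Type 4.

Each remaining replacement is a move, after sign changes. In Types 2, 3, 5, use the relation $\tau=ph_0+p'g$, in which $|p|=|p'|=1$ if $q_1$ is to be replaced. In Type 6, use that $h_r$ is both the sum of the pair $0$ and the difference of the pair $r$.

*Type 7.* Put $g=h-y_1-y_2$, and rename $y_3,y_4,y_5$ as $s_i$ with $i\in\mathbb Z/3$. The pairs are $\{y_i,y_i+g\}$ for $i=1,2$, with products $q_1,q_2$, and $\{s_i,g-s_{i-1}\}$. Put $\tau=y_1-y_2$ and $\sigma=y_1+y_2+g=\sum s_i-2g$. A split element has the form
$$A(\sigma^2+\tau^2-g^2)+2B\sigma\tau+R,\qquad R=\sum c_is_i(g-s_{i-1}).$$
If $A=B=0$, its factors involve disjoint sets of variables, and one of them is $\sum c_is_i$. So only one $c_i$ is nonzero. If $A=0\ne B$, then $\sigma$ divides $R$, so $R=0$.

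If $A=1$, then $\kappa\sigma^2+g^2-R=(\nu g+\sum\mu_is_i)^2$ with $\kappa=B^2-1$. Thus $\mu_i^2=\kappa$ and $\nu^2=4\kappa+1$. Some $\mu_i$ equals $\mu_{i-1}$, and then $c_i=0$ and $\nu\mu_i=-2\kappa$. This forces $\kappa=0$, and hence $R=0$.

So the only further split element is $q^*=q_1-q_2$. It can replace $q_1$ or $q_2$ by a move, because $x_1-y_1=x_2-y_2$.

In all the frames obtained, at most five determinants differ from $\pm1$. Hence all their elements are primitive, and each product determines its pair up to signs. ∎

By Proposition 3.5, this proves Proposition 5.1 if $X$ or $X'$ has a determinant other than $1$ and $2$. It also shows that $D(X)=D(X')$ in that case. Indeed, the two systems of determinants agree up to a permutation and a sign $(-1)^{f(S)}$, with $f$ affine. Each system has at most one nonpositive member, so $f=0$.

### 5.2. Determinants 1 and 2

If all determinants are $1$, then $Z/K$ and $Z'/K$ are Bott manifolds. By [CHJ, Theorem 1.1], the given isomorphism of their cohomology rings is induced by a diffeomorphism. It lifts to the principal $K$-bundles, so the frames are equivalent.

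Now suppose that both values occur, and take $a=2$. We use only the following two properties, which moves and negations of pairs preserve. The determinants are $1$ or $2$. When $d_S=2$, the map $\lambda_S\colon\Lambda\to\Lambda/\Lambda^S=\mathbb Z/2$ is nonzero on the $n$ remaining elements of the frame. Adding three of the $\lambda_S$ shows that Lemma 2.1(3) holds for such frames.

**Lemma 5.3.** *The frame is equivalent to a tower of the following form.*

- *A base of $m\ge2$ pairs in a lattice $\Lambda_0$ of rank $m$, with $2x_j=y_j+\sum_{i\ne j}b_{ij}y_i$ and $b_{ij}=-b_{ji}=\pm1$.*
- *Further pairs $\{x_k,y_k\}$, called stages and numbered separately, with $\Lambda_k=\Lambda_{k-1}\oplus\mathbb Zy_k$ and $\alpha_k:=x_k-y_k\in\Lambda_{k-1}\setminus2\Lambda$.*

*Moreover, $Q$ is a direct summand of $\operatorname{Sym}^2\Lambda$.*

*Proof.* Write $2x_j=\sum_ib_{ij}y_i$. Then $b_{ij}\equiv b_{ii}=d_i\pmod2$ and $d_S=2^{1-|S|}\det(b_{ij})_{i,j\in S}$. Let $J=\{j:d_j=1\}$. For $i\notin J$ and $j\in J$ we have $d_{ij}=1$, so $b_{ij}b_{ji}=0$, and hence $b_{ij}=0$.

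For distinct $i,j\in J$, the product $b_{ij}b_{ji}$ is $-1$ or $-3$. In the latter case $d_{ij}=2$, and we call $i,j$ *parallel*. This is a transitive relation. If $i,j$ are parallel and $l\in J\setminus\{i,j\}$, then $d_{ijl}=1$. Expanding this determinant gives
$$\{b_{ij}b_{jl}b_{li},\ b_{ji}b_{il}b_{lj}\}=\{3,-9\}\ \text{ or }\ \{1,-3\},$$
according as $l$ is parallel to $i,j$ or not. So the relation $|b_{ij}|=3$ linearly orders each parallel class.

Take $i,j$ consecutive in such an order. Negating a pair, assume that $b_{ij}=-3$ and $b_{ji}=1$. The display gives $b_{lj}=-b_{li}$ for all other $l$, so $x_j-y_j=-x_i-y_i$. The corresponding move makes $d_i=2$ and leaves the other $d_l$ unchanged. Repeating this removes all parallel pairs.

Now $m=|J|\ge2$, since otherwise at least half of the determinants equal $2$. All principal minors of $(b_{ij}/2)_{i,j\notin J}$ are $1$. So this matrix is triangular after reordering [MP, Lemma 3.3]. Also $\lambda_\emptyset(\alpha_k)=1$.

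Finally, in each direction $j$ there is an edge with both determinants $1$. Setting to zero the $n-1$ generators common to its two lattices $\Lambda^S$ shows that $t_j\in\mathbb Z$ whenever $\sum t_ix_iy_i$ is integral. ∎

Let $Q_k$ be spanned by the relations of the base and the first $k$ stages. Then $Q_k=Q\cap\operatorname{Sym}^2\Lambda_k$.

**Lemma 5.4.**

1. *The sublattice $\Lambda_0$ is determined by $Q$.*
2. *Two bases with the same $Q_0$ are equivalent.*
3. *If $\gamma,\delta\in\Lambda_k$ and $\gamma\delta\in Q_k$, then the product of the spheres of the base and the first $k$ stages has a smooth $K$-map to $S(\gamma,\delta)$.*

*Proof.* (1) Let $\Lambda_0'$ be the base lattice of another tower, and let $k$ be minimal with $\Lambda_0'\subset\Lambda_k$. Suppose that $k\ge1$. Then a hyperplane of $Q_0'\otimes\mathbb Q$ involves only $\Lambda_0'\cap\Lambda_{k-1}$. So the differentials of the relations $2x_jy_j$ of that base are all proportional at some rational point $y=\eta\ne0$.

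The sum of these relations is $\sum y_j^2$, so the $j$th differential is $c_j\sum_i\eta_iy_i$ for some $c_j$. Thus $b_{ij}\eta_j=c_j\eta_i$ for $i\ne j$. Hence all $\eta_i\ne0$ and $c_ic_j=-1$, which is impossible for three indices. For two indices, the remaining equation gives $c_j=1\pm\sqrt2$, which is irrational. So $\Lambda_0'\subset\Lambda_0$, and equality follows by symmetry.

We next prove (2), and (3) for $k=0$.

*The case $m\ge3$.* It suffices to show that the only split elements of $Q_0$ are multiples of the $x_jy_j$. Suppose that $\sum2t_jx_jy_j=(\sum A_iy_i)(\sum B_iy_i)$. Then $A_iB_i=t_i$ and
$$A_i(B_j+b_{ij}B_i)=A_j(b_{ij}B_j-B_i).\tag{5.1}$$
Suppose that some $t_l=0$, say $A_l=0$. Then $B_i=\pm B_l$ whenever $t_i\ne0$, and (5.1) allows only one such $i$. So assume that all $t_i\ne0$.

For $m=3$, vanishing of the determinant of the quadric reads, after reordering,
$$t_1^2t_2+t_2^2t_3+t_3^2t_1=5t_1t_2t_3.$$
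This cubic is isomorphic to the elliptic curve $Y^2+5XY+Y=X^3$ of conductor $14$, which has exactly six rational points [Cr]. They are the coordinate points and the cyclic permutations of $(1,4,2)$. At the latter points, the quadric restricts to a binary form of discriminant $-7$, so it is not split.

For $m\ge4$, let $\nu$ be the $2$-adic valuation. By (5.1), each pair $i\ne j$ satisfies exactly one of $\nu(A_i)=\nu(A_j)$ and $\nu(B_i)=\nu(B_j)$. So one of these equivalence relations holds for all pairs, say the second. After scaling and negating pairs, all $B_i\equiv1\pmod4$. Then (5.1) gives
$$\nu_{ij}:=|\nu(A_i)-\nu(A_j)|=\nu(B_i-B_j)-1\ge1.$$
Order the indices by $\nu(A_i)$. For $i<j<l$ we have $\nu_{il}=\nu_{ij}+\nu_{jl}$, so $\nu_{ij}=\nu_{jl}$ by the ultrametric inequality. Then $\nu_{23}=\nu_{12}=\nu_{24}$, a contradiction.

*The case $m=2$.* We can identify $\Lambda_0$ with $\mathbb Z[\sqrt2]$ so that the pairs are $P_0$ and $P_1$ up to signs, where $P_j=\{\varepsilon^j,\sqrt2\,\varepsilon^j\}$ and $\varepsilon=1-\sqrt2$. Then $Q_0$ is the kernel of the bilinear form associated with the norm. Any other base differs by an automorphism preserving the norm up to sign, so it is $\{P_j,P_{j+1}\}$ for some $j$.

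A move takes $\{2-\sqrt2,-1+\sqrt2\}$ to $\{2+\sqrt2,-1-\sqrt2\}$. Multiplying by $\varepsilon^j$, we see that $\{P_j,P_{j+1}\}$ is equivalent to $\{P_j,P_{j-1}\}$. This proves (2).

For (3), we need a nowhere zero section of $L_\gamma\oplus L_\delta$ over a $4$-orbifold with one singular point, where $L_\gamma$ is the line bundle of weight $\gamma$. One of $\gamma,\delta$ is killed by $\lambda_\emptyset$, so a section exists near that point. The only obstruction to extending it is the Euler number $\int\gamma\delta=0$.

*Statement (3) for $k\ge1$.* We argue as Ishida does for Bott manifolds [Is, Section 3]. We may assume that $\gamma,\delta\ne0$, and then that they are primitive, since $Q_k$ is a direct summand. Write $\gamma=cy_k+\gamma_0$ and $\delta=c'y_k+\delta_0$ with $\gamma_0,\delta_0\in\Lambda_{k-1}$. Then
$$c\delta_0+c'\gamma_0=cc'\alpha_k,\qquad\gamma_0\delta_0\in Q_{k-1}.$$
Primitivity gives $|c|=|c'|$, and we may assume $c=c'$. By induction there is a map $(f,g)$ to $S(\gamma_0,\delta_0)$. It suffices if $c=0$. Otherwise normalize $(\eta^cf+\zeta^c\bar g,\ \eta^cg-\zeta^c\bar f)$, where $(\zeta,\eta)\in S(x_k,y_k)$. ∎

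*End of the proof of Proposition 5.1.* By Lemma 4.1, both frames may be taken to be towers. Their bases are equivalent by Lemma 5.4. We match the stages one at a time, following the strategy of [CHJ].

Put $s_k=x_k+y_k$, so that $s_k^2\equiv\alpha_k^2$ modulo $Q$. Expanding a square shows the following: if $\xi\in\Lambda_k\setminus\Lambda_{k-1}$ and $\xi^2$ lies rationally in $\operatorname{Sym}^2\Lambda_{k-1}+Q$, then $\xi\in\mathbb Qs_k$.

Suppose that the first $j$ stages agree. Then $s'_{j+1}=cs_k$ for some $k>j$, and $c^2\alpha_k^2\equiv\alpha_{j+1}'^2$. If $\alpha_k\notin\Lambda_j$, then $\alpha_k=c's_l$ with $j<l<k$. Here $2c'\in\mathbb Z$, and so $c'\in\mathbb Z$ because $s_l\notin2\Lambda$. A move replaces $\alpha_k$ by $c'\alpha_l$ and preserves $s_k$.

Repeating this, we reach $\alpha_k\in\Lambda_j$, and may renumber so that $k=j+1$. Then $c=\pm1$, and we may assume $c=1$. The elements $\gamma,\delta=(\alpha_{j+1}\pm\alpha'_{j+1})/2$ lie in $\Lambda_j$, and $\gamma\delta\in Q_j$. Lemmas 5.4(3) and 2.2 make the next stages agree. ∎

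## 6. Smooth classification

*Proof of Theorem 1.1.* Let $\varphi$ be a ring isomorphism, and let $F\colon Z\to Z'$ be the $K$-diffeomorphism given by Proposition 5.1. Comparing stabilizers shows that $F(T_S)=T'_{S'}$ when $|d_S|\ne1$. After an equivariant isotopy, the same holds for the other cut vertices, because their tori are free orbits. By uniqueness of equivariant tubular neighborhoods, we may assume that $F$ is a linear isometry in $\zeta^S$ on $\{|\zeta^S|^2\le1/3\}$.

*Step 1: the vertex with determinant zero.* Let $Y$ be obtained from $Z/K$ by cutting only this vertex, if it exists. Then $H^*(Y;\mathbb Q)$ is the subring of $H^*(X;\mathbb Q)$ generated by the common kernel of the $\deg_S$ with $d_S\ne0$. We show that $F$ gives an orbifold diffeomorphism $f\colon Y\to Y'$ inducing $\varphi$ on this subring. This is clear if no determinant vanishes.

Suppose that $d_\emptyset=d'_\emptyset=0$. Near $T_\emptyset$, the map $F$ is complex linear or antilinear, since it commutes with the stabilizer circle. So on the boundary $\mathbb CP^{n-1}\times S^1$ it is given by a loop in $\mathrm{PU}(n)$, up to conjugation and a diffeomorphism of $S^1$. Replacing $w'$ by $w'+kv_1'$ changes the class of this loop by $\pm k$ in $\pi_1(\mathrm{PU}(n))=\mathbb Z/n$. Choose $0\le k<n$ so that the class vanishes. We obtain a diffeomorphism $f\colon Y\to Y''$, where $Y''$ belongs to the modified fan.

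Put $\psi=(f^*)^{-1}\varphi$. Write $x_i,y_i,E$ for the divisor classes on both $Y'$ and $Y''$. Since $\psi$ induces the identity on $\Lambda$,
$$\psi(x_i)=x_i+c_iE,\qquad\psi(y_i)=y_i+b_iE.$$
The coefficients are integers, as one sees on the complement of the points $p_S$. In both rings,
$$x_iy_i=Ey_i=E^2=\prod_ix_i=0,\qquad Ex_i=Ex_1,\qquad Ex_1^{n-1}\ne0,\qquad E=\sum d'_iy_i.$$
Applying $\psi$ gives $b_i=0$, $\psi(E)=E$ and $\sum c_i=0$.

The linear relations of the two fans give $\sum c_iv_i'=kv_1'$. Thus $c_1-k=c_2=\dots=c_n$, and $k=-nc_2$. So $k=0$ and all $c_i=0$. Therefore $Y''=Y'$ and $f^*=\varphi$.

*Step 2: the other cut vertices.* Near $p_S$, the map $f$ is given by an orthogonal map normalizing the scalar group $\mathbb Z_{|d_S|}$. It extends over the cut if this map is unitary or antiunitary. That is automatic when $|d_S|\ge3$. When $|d_S|\le2$, an isotopy achieves it, provided that $n$ is odd or the map preserves the orientations of the charts.

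For $n$ even, the orientation of the chart is the one in which $E_S^n<0$. We have $\varphi(E_{S'}'^n)=E_S^n$, and $f^*=\varphi$ in top degree. So the orientations are preserved. We obtain a diffeomorphism $\tilde f\colon X\to X'$ such that $\tilde f^*$ agrees with $\varphi$ on $H^*(Y';\mathbb Q)$, and on each $E'_{S'}$ up to sign.

Suppose that a sign is wrong at $S$. Then $n$ is even, because $E_S^n\ne0$. The automorphism $\tilde f^*\varphi^{-1}$ induces the identity on $\Lambda$ and changes the sign of $\deg_S$. Hence $1\equiv-1\pmod{d_S}$, so $|d_S|\le2$. Complex conjugation lies in $\mathrm{SO}(2n)$, so we may compose the local map with it through an isotopy. This corrects the sign.

The last sentence of the theorem follows from Proposition 3.5 and Lemma 2.1(3). ∎

*Proof of Theorem 1.2.* The list is Proposition 3.5, and existence is shown in the Appendix. Invariance follows from Section 5.1 and, when all determinants are $1$ or $2$, from Lemma 4.1.

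Under the last hypothesis, equality of $D(X)$ and $D(X')$ means that the frames are isomorphic or differ by one move. The diffeomorphism of a move matches tori with equal determinants. At $T_S$ with $i\notin S$, in the notation of the move, its derivative is block triangular with complex linear diagonal blocks. So it preserves the chart orientation there. For $n$ even, two charts are coherently oriented exactly when their determinants have the same sign, so all chart orientations are preserved. The first part of Step 2 now gives a diffeomorphism $X\to X'$. ∎

*Remark.* The exception $\{-1,2\}$ is necessary. It occurs in Types 2 and 4, whose elements $q^*$ have different coefficients, so the rings are not isomorphic.

## 7. Non-rigidity when all vertices are cut

Let $n\ge4$. Let $B$ and $B'$ be the Bott manifolds with $x_i=y_i+\alpha_i$, where
$$\alpha_3=2(y_1+y_2),\qquad\alpha_4=\begin{cases}4(y_1+y_2+y_3)&\text{for }B,\\4(y_1+y_2)&\text{for }B',\end{cases}$$
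and all other $\alpha_i$ vanish. Their rays satisfy $u_i\equiv v_i\pmod2$. Enlarge the lattice by $\frac12\sum v_i$, and subdivide each maximal cone at $w_S=\frac12W_S$. We obtain projective toric manifolds $X$ and $X'$ with all $d_S=2$. They resolve the quotients of $B$ and $B'$ by $(-1,\dots,-1)$.

The ring $H^*(X;\mathbb Q)$ is generated by $H^*(B;\mathbb Q)$ and the $E_S$. Each $E_S$ annihilates $H^2(B)$ and the other $E_T$. We have $\int_XE_S^n=(-2)^{n-1}$, and $\int_X=\frac12\int_B$ on $H^{2n}(B)$. The other divisor classes are
$$\hat x_i=x_i-\tfrac12\sum_{S\not\ni i}E_S,\qquad\hat y_i=y_i-\tfrac12\sum_{S\ni i}E_S.$$
So $H^2(X)$ consists of the classes
$$\sum\xi_iy_i+\tfrac12\sum f(S)E_S,\qquad\xi_i,f(S)\in\mathbb Z,\quad f(S)\equiv f(\emptyset)+\sum_{i\in S}\xi_i\pmod2.\tag{7.1}$$

*Proof of Theorem 1.3.* Put $t_i=(x_i+y_i)/2$ for $i=3,4$. In both $B$ and $B'$ we have $t_3^2=2y_1y_2$ and $t_4^2=8y_1y_2$. Send $y_4'$ to $y_4+2y_3$ and fix the other $y_i$. This sends $t_4'$ to $t_4$, so it is an isomorphism $H^*(B')\to H^*(B)$. It preserves the orientation and is the identity modulo $2$. By (7.1), it extends to an isomorphism $H^*(X')\cong H^*(X)$ fixing the $E_S$.

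Suppose that $X\to X'$ is a homotopy equivalence, and let $\gamma,\delta$ be the pullbacks of $\hat x_4',\hat y_4'$. These two divisors are disjoint, so $L_\gamma\oplus L_\delta$ has a nowhere zero section. By Lemma 4.1, on each $E_S$ one of $\gamma,\delta$ has degree $0$ and the other has degree $\pm1$.

By the same lemma and (7.1), we also get an isomorphism $H^*(B')\to H^*(B)$. In degree two, the square-zero classes are the multiples of the $y_i$ with $i\ne3,4$. Outside their span $U$, only multiples of $t_3$ and $t_4$ have squares in $U\cdot U$. Comparing squares gives $t_4'\mapsto\pm t_4$ and $\alpha_3\mapsto\pm\alpha_3$. So the components of $\gamma,\delta$ in $H^2(B)$ are $\pm(t_4\pm\alpha_3)$.

Restricting to the face $\{S\subset[4]\}$, we may now assume that $n=4$. Since $t_4\pm\alpha_3\equiv y_4\pmod2$, formula (7.1) shows that one of the two classes, say $\delta$, has degree $0$ on all $E_S$ with $4\notin S$. On the divisor $M=\hat x_4$, it restricts to $\pm2x_3$ or $\pm2y_3$.

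Modulo $2$, both $w_2(X)$ and $\gamma+\delta+\hat x_4+\hat y_4$ are sums of classes $E_S$. So we can choose $\nu=\hat x_4+\sum_{S\not\ni4}\epsilon_SE_S$ such that
$$w_2(X)+\nu+\gamma+\delta\equiv\hat y_4+\sum_{S\ni4}\epsilon_SE_S\pmod2,\qquad\epsilon_S\in\{0,1\}.$$
The divisors in $\nu$ are disjoint from those on the right. Hence $\nu$ is dual to a closed oriented $6$-manifold $N$ avoiding the latter, and $w_2(N)=\gamma+\delta$.

We now use the Rokhlin obstruction of [FGIL, Section 2]. Make the $L_\delta$-component of the section transverse to zero on $N$. The bundle $L_\gamma$ is trivial on its zero set, so that set is a spin $4$-manifold. By Rokhlin's theorem and the signature theorem,
$$\int_N(p_1(N)-\delta^2)\delta\equiv0\pmod{48}.$$
Since $\delta E_S=0$ for $4\notin S$, this integral is unchanged if $N$ is replaced by $M$. On $M$ we have $p_1(M)\delta=\alpha_3^2\delta$, $\delta^3=4\alpha_3^2\delta$ and $\int_M\alpha_3^2\delta=\pm8$. So the integral is $\mp24$, a contradiction. ∎

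## Appendix

We use the following result from the Appendix of [HKMP]. Suppose that the fan of $X$ can be deformed through simplicial fans to the normal fan of a simple polytope $P$. Then $X$ is equivariantly diffeomorphic to the quotient of the moment-angle manifold $\mathcal Z_P$ by $\operatorname{Hom}(H^2(X),S^1)$.

*Proof of Proposition 2.3.* The manifold displayed there is $\mathcal Z_{P_{\mathcal V}}$, so we only need the deformation. Choose the base so that $d_S>0$ for $S\ne\emptyset$. Write $(v_1,\dots,v_n)=-(u_1,\dots,u_n)A$. All proper principal minors of $A$ are positive, and they remain so for $A+tI$ with $t\ge0$. Define $v_i(t)$ by this matrix, and use the ray through $W_S(t)$ whenever $d_S>0$.

Suppose that $d_\emptyset\le0$. Then $Ap=-t_0p$ for some positive vector $p$ and some $t_0\ge0$. If $d_\emptyset=0$, take $p=(1,\dots,1)$. If $d_\emptyset<0$, apply Perron's theorem to $-A^{-1}$, which has positive entries by Lemma 2.1(2).

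Put $w=-\sum p_iu_i$, so that $\sum p_iv_i(t)=(t-t_0)w$. The normalized determinants of the cones containing $w$ are positive multiples of $\det(A+tI)/(t-t_0)$. This is positive for all $t\ge0$, because $\det(A+tI)$ has positive derivative and vanishes at $t_0$.

Let $t\to\infty$, rescaling the rays. At both ends, move $w$ linearly to its required position; the sign conditions on $w$ are convex. All maximal cones stay nondegenerate and coherently oriented, so they continue to cover $\mathbb R^n$ exactly once. The final fan is the normal fan of $P_{\mathcal V}$. ∎

*Existence in Theorem 1.2.* For the data of each unprimed type, (2.1) shows that $W_S$ is divisible by $d_S$, and that the $u_i$ lie in the interior of $\operatorname{cone}(v_1,\dots,v_n)$ when $a<0$. If $d_S=0$, choose $w_S$ to complete $n-1$ of the $v_i^S$ to a coherently oriented basis. This is possible because an adjacent vertex has determinant $1$. Running the deformation backwards shows that these vectors form a complete fan. All its maximal cones are unimodular.

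## References

[CHJ] S. Choi, T. Hwang and H. Jang, *Strong cohomological rigidity of Bott manifolds*, Adv. Math. (2025); arXiv:2202.10920.

[Cr] J. E. Cremona, *Algorithms for Modular Elliptic Curves*, 2nd ed., Cambridge Univ. Press, 1997, Table 1.

[FGIL] X. Fu, T. Gong, S. O. Ivanov and Y. Li, *Cohomological non-rigidity of toric manifolds*, arXiv:2609.39707.

[Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton Univ. Press, 1993.

[Ha] S. Hasui, *On the cohomology equivalences between bundle-type quasitoric manifolds over a cube*, arXiv:1409.7980.

[HKMP] S. Hasui, H. Kuwata, M. Masuda and S. Park, *Classification of toric manifolds over an $n$-cube with one vertex cut*, Int. Math. Res. Not. (2020), 4890–4941; arXiv:1705.07530.

[Is] H. Ishida, *Filtered cohomological rigidity of Bott towers*, Osaka J. Math. 49 (2012), 515–522.

[MP] M. Masuda and T. Panov, *Semifree circle actions, Bott towers, and quasitoric manifolds*, Mat. Sb. 199 (2008), no. 8, 95–122.

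[MS] M. Masuda and D. Y. Suh, *Classification problems of toric manifolds via topology*, Contemp. Math. 460 (2008), 273–286.
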